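\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[Teo]{Remark}
\newtheorem{Ex}[Teo]{Example}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\vartheta}

\begin{document}

\title[A short proof of the spectral gap]{Equilibrium states for non-uniformly expanding maps: a short proof of the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afonso, Ramos and Siqueira used projective metrics to obtain a spectral gap for the transfer operators of a class of local diffeomorphisms and hyperbolic H\"older potentials. We give a short proof of their theorem, under weaker hypotheses. A spectral value of large modulus on the functions of zero mean would produce an eigenfunction, and the triangle inequality forbids this. The proof uses no invariant cone and no quasi-compactness theorem, and it does not need the invariant density beforehand. We also derive exponential decay of correlations, the central limit theorem, uniqueness of the equilibrium state and its analytic dependence on the potential. If the H\"older exponent is lowered, no smallness condition on the potential is needed.
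\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism singles out invariant measures of a map $f:M\to M$ by means of a potential $\phi:M\to\mathbb R$. An invariant probability $\mu$ is an \emph{equilibrium state} if it maximizes $h_\mu(f)+\int\phi\,d\mu$. Since the work of Sinai, Ruelle and Bowen on uniformly hyperbolic systems (see \cite{Bowen,PP}), the main source of information on these measures has been a gap in the spectrum of the transfer operator.

For non-uniformly expanding maps, existence and uniqueness of equilibrium states were proved by Varandas and Viana \cite{VV} for potentials of small variation, and by Ramos and Viana \cite{RV} for hyperbolic potentials. Afonso, Ramos and Siqueira \cite{ARS} obtained a spectral gap for hyperbolic potentials subject to a smallness condition. This is the central theorem of their paper, and they deduce their four other main theorems from it.

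There are three established routes to such a gap. The one taken in \cite{ARS}, after Liverani \cite{Liverani}, Castro and Varandas \cite{CV} and Ramos and Siqueira \cite{RS}, is to find an invariant cone, bound the projective diameter of its image, apply Birkhoff's contraction theorem and convert the result to the H\"older norm. The second is to prove quasi-compactness, usually by the theorems of Ionescu Tulcea and Marinescu \cite{IM} or Hennion \cite{Hennion}, and then to analyse the peripheral eigenvalues. Arbieto and Matheus \cite{AM} go through quasi-compactness, as do Bomfim and Carneiro \cite{BC1,BC2}, who rely on the bounds of Campbell and Latushkin \cite{CL} for the essential spectral radius. The third is to construct a positive eigenfunction, normalize the operator and couple backward orbits, as Kloeckner does in \cite{K2}. Kloeckner \cite{K1} also has a short perturbative proof, but it needs a small H\"older constant and does not cover the whole class of \cite{ARS}.

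In this paper we prove the theorem of \cite{ARS} directly. Let $L$ be the transfer operator divided by its spectral radius and let $\nu$ be a probability with $L^*\nu=\nu$. We restrict $L$ to the H\"older functions of zero $\nu$-mean. A spectral value $z$ of maximal modulus has approximate eigenvectors. If $|z|\ge1$, a H\"older estimate for a single iterate of $L$ makes them accumulate on a nonzero eigenfunction $g$. Having zero mean, $g$ takes values with different arguments, and these partly cancel under $L^n$. Hence $|z|<1$, a contradiction. We never have to show that the powers of $L$ are bounded, control distortion along long orbits or exclude Jordan blocks. The invariant density comes last, by solving a linear equation. The price is that the size of the gap is not explicit.

The ingredients are classical, and our contribution is the way they are combined. The H\"older estimate is of the type introduced by Doeblin and Fortet \cite{DF}. Passing from approximate to true eigenvectors by an a priori estimate and compactness is a standard device of Fredholm theory. The use of the triangle inequality goes back to Wielandt \cite{Wielandt} for matrices; for transfer operators see \cite{PP,BC1}. Direct proofs of contraction on functions of zero mean appear in \cite{K1}, where the seminorm itself is contracted, and in Galatolo's notes \cite{Galatolo}, where convergence to equilibrium is proved first. These two works and \cite{BC1,BC2} are the closest to ours in method.

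Section~\ref{defs} gives the setting and the statements, and Section~\ref{prelim} collects what is needed for the consequences of the gap. The whole proof of the gap is in Section~\ref{gap}, which uses nothing from Section~\ref{prelim}. Sections~\ref{stat} and~\ref{anal} contain the statistical properties and the analyticity. Section~\ref{appl} removes the smallness condition, and Section~\ref{examples} gives two examples. We do not revisit the applications to skew products in \cite{ARS}.

\section{Definitions and main results}\label{defs}

Throughout, $M$ is a compact Riemannian manifold of positive dimension and $f:M\to M$ is a $C^1$ local diffeomorphism. We assume that $f$ is \emph{strongly topologically mixing}: each nonempty open set $U$ satisfies $f^n(U)=M$ for some $n$, and hence for all large $n$. Then $M$ is connected and $f$ is a covering of degree $D\ge2$. Write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$, fix $\sigma\in(0,1)$ and put
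\begin{gather*}
\chi(x)=\log\|Df(x)^{-1}\|,\qquad \vi=\max_{x\in M}\|Df(x)^{-1}\|,\\
\Sigma=\Big\{x\in M:\ \limsup_{n\to\infty}\tfrac1nS_n\chi(x)\le\log\sigma\Big\}.
\end{gather*}
A continuous potential $\phi$ is \emph{hyperbolic} if $P(\phi,\Sigma^c)<P(\phi,\Sigma)=P(\phi)$, where $P$ is the pressure recalled in Section~\ref{prelim}.

Fix $0<\alpha\le1$. The space $C^\alpha(M)$ has the norm $\|g\|_\alpha=\|g\|_0+|g|_\alpha$, the sum of the supremum norm and the $\alpha$-H\"older constant. Functions are real, except that we complexify when discussing spectra.

The smallness condition is expressed in terms of a nonempty open set $V$ and positive integers $\tilde n,\widetilde N$ such that
\begin{equation}\label{data}
\|Df^{\tilde n}(y)^{-1}\|\le\sigma^{\tilde n/2}\quad\text{for } y\in V,
\qquad f^{\tilde n+\widetilde N}(V)=M.
\end{equation}
Such data exist whenever $\Sigma\neq\emptyset$. Indeed, at a point of $\Sigma$ the inequality is strict for large $\tilde n$, so it holds on a neighbourhood $V$, and mixing provides $\widetilde N$. In \cite{ARS} a particular choice is made, with $V$ a hyperbolic pre-ball; we allow any choice. Set $N=\tilde n+\widetilde N$, $\gamma=\sigma^{\tilde n/2}\vi^{\widetilde N}$ and $\Var\phi=\sup\phi-\inf\phi$. Let $\mathcal P$ be the set of hyperbolic potentials $\phi\in C^\alpha(M)$ with
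\begin{equation}\tag{S}\label{S}
e^{N\Var\phi}\;\frac{(D^N-1)\vi^{N\alpha}+\gamma^\alpha}{D^N}<1 .
\end{equation}

Condition $(**)$ of \cite{ARS} is \eqref{S} with $e^{N\Var\phi}$ replaced by $a\,e^{N\Var\phi}+b$, where $a=[\vi^N+1]\ge1$ and $b\ge0$ is a multiple of $|e^{N\phi}|_\alpha$. In the relaxed form of \cite[Remark 4.2]{ARS} one has $a=(\vi^N-1)^\alpha+1\ge1$. Either form implies \eqref{S}. Thus $\phi\in\mathcal P$ for every pair $(f,\phi)$ in the class $\mathcal H_\sigma$ of \cite{ARS}, and the five theorems below contain the five main theorems of that paper. Its further assumption $\vi\sigma<1$ is not needed.

Each $\phi\in\mathcal P$ has a unique equilibrium state $\mu=\mu_\phi$, as Theorem~\ref{formalism} will show. The first two results describe its statistics.

\begin{maintheorem}\label{decay}
For $\phi\in\mathcal P$ there are $K>0$ and $\tau\in(0,1)$ such that
\[
\Big|\int(\varphi\circ f^n)\,\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|
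\le K\tau^n\|\varphi\|_{L^1(\mu)}\|\psi\|_\alpha
\]
for all $\varphi\in L^1(\mu)$, $\psi\in C^\alpha(M)$ and $n\ge1$.
\end{maintheorem}

\begin{maintheorem}\label{clt}
Let $\phi\in\mathcal P$, $\varphi\in C^\alpha(M)$ and $\psi=\varphi-\int\varphi\,d\mu$. The series
\[
\tilde\sigma^2=\int\psi^2\,d\mu+2\sum_{n\ge1}\int\psi\,(\psi\circ f^n)\,d\mu
\]
converges, and under $\mu$ the sequence $n^{-1/2}S_n\psi$ converges in law to the centred Gaussian of variance $\tilde\sigma^2$. The variance vanishes exactly when $\psi=u\circ f-u$ for some $u\in L^2(\mu)$.
\end{maintheorem}

In \cite{ARS} the last equation is written for $\varphi$; constant observables show that it must be centred.

\subsection*{Transfer operator and its spectrum}
The transfer operator of a continuous potential $\phi$ is
\[
\LL_\phi g(x)=\sum_{f(y)=x}e^{\phi(y)}g(y).
\]
It is positive, so its spectral radius on $C^0(M)$ is
\begin{equation}\label{radius}
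\lambda_\phi=\lim_{n\to\infty}\|\LL_\phi^n1\|_0^{1/n}\ \ge\ De^{\inf\phi}.
\end{equation}
The next theorem is the main one.

\begin{maintheorem}\label{main}
If $\phi\in C^\alpha(M)$ satisfies \eqref{S}, then $\LL_\phi$ has a spectral gap on $C^\alpha(M)$. That is, $\lambda_\phi$ is an algebraically simple eigenvalue and the rest of the spectrum lies in a disc $\{|z|\le r\}$ with $r<\lambda_\phi$.
\end{maintheorem}

The leading eigendata determine the equilibrium state, and they depend analytically on the potential.

\begin{maintheorem}\label{formalism}
For $\phi\in\mathcal P$ there are a probability $\nu_\phi$ and a strictly positive $h_\phi\in C^\alpha(M)$ with
\[
\LL_\phi^*\nu_\phi=\lambda_\phi\nu_\phi,\qquad \LL_\phi h_\phi=\lambda_\phi h_\phi,\qquad \int h_\phi\,d\nu_\phi=1.
\]
The measure $\mu_\phi=h_\phi\nu_\phi$ is the only equilibrium state of $\phi$.
\end{maintheorem}

\begin{maintheorem}\label{analytic}
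The set $\mathcal P$ is open in $C^\alpha(M)$. The pressure $P(\phi)\in\mathbb R$, the density $h_\phi\in C^\alpha(M)$ and the measures $\nu_\phi,\mu_\phi\in C^\alpha(M)^*$ are analytic functions of $\phi\in\mathcal P$.
\end{maintheorem}

\section{Preliminaries}\label{prelim}

A reader interested only in Theorem~\ref{main} may skip this section.

\subsection{Topological pressure}
Let $B_\eps(x,n)$ be the set of $y$ with $d(f^jx,f^jy)<\eps$ for $0\le j\le n$. Given $\Lambda\subset M$ and a continuous $\phi$, consider the numbers $s\in\mathbb R$ for which $\Lambda$ has countable covers by sets $B_i=B_\eps(x_i,n_i)$ with $\min n_i$ arbitrarily large and
\begin{equation}\label{cover}
\sum_i\exp\Big(-sn_i+\sup_{B_i}S_{n_i}\phi\Big)
\end{equation}
arbitrarily small. As $\eps\to0$ their infimum tends to the \emph{relative pressure} $P(\phi,\Lambda)$. The number $P(\phi)=P(\phi,M)$ is the usual topological pressure. It can be computed from separated sets, and it is the supremum of $h_\eta(f)+\int\phi\,d\eta$ over invariant probabilities $\eta$. Moreover
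\begin{equation}\label{facts}
\begin{gathered}
P(\phi)=\max\{P(\phi,\Lambda),P(\phi,\Lambda^c)\},\\
P(\phi+\psi,\Lambda)\le P(\phi,\Lambda)+\sup\psi .
\end{gathered}
\end{equation}
See \cite[Section 11]{Pesin} and \cite[Chapter 9]{Walters}. By \eqref{facts}, hyperbolicity is an open condition in $C^0(M)$.

\subsection{Hyperbolic times}
The equality $P(\phi)=\log\lambda_\phi$ for hyperbolic potentials is due to Ramos and Viana \cite{RV}. We include a proof, based on the hyperbolic times of \cite{ABV}. The case $\beta>0$ of the lemma is used only in Section~\ref{appl}.

\begin{Lema}\label{pressure}
For every continuous $\phi$ and every $\beta\ge0$,
\[
\log\lambda_\phi\le P(\phi)\qquad\text{and}\qquad
P(\phi+\beta\chi,\Sigma)\le\log\lambda_\phi+\tfrac\beta2\log\sigma .
\]
In particular $P(\phi)=\log\lambda_\phi$ if $\phi$ is hyperbolic.
\end{Lema}

\begin{proof}
Distinct points with the same image are more than some $\eps_0>0$ apart. So each set $f^{-n}(x)$ is $(n,\eps_0)$-separated, which gives the first inequality.

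Put $q=-\frac14\log\sigma>0$. Take $\eps$ so small that $\chi$ varies by at most $q$ over distances up to $(1+\vi)\eps$, and a finite set $F$ meeting every open $\eps$-ball. Let $x\in\Sigma$. The sequence $S_n\chi(x)+3qn$, $n\geq0$, tends to $-\infty$, so it reaches a new minimum infinitely often. At such a time $n$,
\[
S_k\chi(f^{n-k}x)\le-3qk\qquad(1\le k\le n).
\]
Join $f^nx$ to $F$ by a path $c_0$ of length less than $\eps$, and let $c_k$ be its lift by $f^k$ starting at $f^{n-k}x$. Suppose that $c_0,\dots,c_{k-1}$ are shorter than $\eps$. Then $c_k$ is shorter than $\vi\eps$, so $S_k\chi\le-2qk$ along $c_k$, and so $c_k$ is in fact shorter than $\eps$. By induction, the endpoint $y$ of $c_n$ satisfies
\[
f^ny\in F,\qquad S_n\chi(y)\le-2qn,\qquad x\in B_\eps(y,n).
\]
For each $n_0$, the sets $B_\eps(y,n)$ obtained in this way with $n\ge n_0$ cover $\Sigma$. Let $\omega$ be the modulus of continuity of $\phi+\beta\chi$. For this potential and this cover, the sum \eqref{cover} is at most
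\[
\#F\sum_{n\ge n_0}e^{n(-s-2q\beta+\omega(\eps))}\|\LL_\phi^n1\|_0 .
\]
This tends to $0$ as $n_0\to\infty$ if $s>\log\lambda_\phi-2q\beta+\omega(\eps)$. Now let $\eps\to0$.
\end{proof}

\subsection{Eigenprojections}\label{kato}
We use one fact from perturbation theory \cite[Sections IV.3 and VII.1]{Kato}. Suppose that a bounded operator on a complex Banach space has an algebraically simple eigenvalue, and that the rest of its spectrum lies in a disc about $0$ of radius smaller than the modulus of this eigenvalue. Then all nearby operators have the same property, and the eigenvalue and its spectral projection depend analytically on the operator. Here \emph{analytic} means locally given by a norm convergent power series.

\section{Spectral gap of the transfer operator}\label{gap}

Fix $\phi\in C^\alpha(M)$ and write $\lambda=\lambda_\phi$ and $L=\lambda^{-1}\LL_\phi$. Put
\[
\kappa_n=\lambda^{-n}\max_{x\in M}\sum_{f^n(y)=x}e^{S_n\phi(y)}\|Df^n(y)^{-1}\|^\alpha .
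\]
We prove the gap under the single assumption
\begin{equation}\tag{C}\label{C}
\kappa_N<1\quad\text{for some }N\ge1 .
\end{equation}
Condition \eqref{S} implies \eqref{C}. Indeed, by \eqref{data} one of the $D^N$ points $y\in f^{-N}(x)$ lies in $V$ and has $\|Df^N(y)^{-1}\|\le\gamma$. At the others this norm is at most $\vi^N$. Finally $\lambda^{-N}e^{S_N\phi}\le D^{-N}e^{N\Var\phi}$ by \eqref{radius}.

We start with the usual construction of an eigenmeasure.

\begin{Lema}\label{measure}
There is a probability $\nu$ with $\int Lg\,d\nu=\int g\,d\nu$ for all $g\in C^0(M)$.
\end{Lema}

\begin{proof}
Suppose that $g-Lg>0$ everywhere for some real $g\in C^0(M)$. Then $v=sg-Lg>0$ for some $s>1$, so $g=\sum_{n\ge0}s^{-n-1}L^nv>0$. By compactness $Lg\le rg$ with $0<r<1$, whence $\|L^n1\|_0=O(r^n)$, contradicting \eqref{radius}. So the range of $I-L$ misses the open convex set of strictly positive functions. The Hahn--Banach theorem gives a functional which vanishes on the former and is positive on the latter. Normalized, it is the required $\nu$.
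\end{proof}

The geometry enters through the next two lemmas, in which $g$ may be complex.

\begin{Lema}\label{holder}
For $n\ge1$ and $\theta>\kappa_n$ there is $C>0$ such that
\[
|L^ng|_\alpha\le\theta|g|_\alpha+C\|g\|_0\qquad\text{for all }g\in C^\alpha(M).
\]
In particular, $L$ is bounded on $C^\alpha(M)$.
\end{Lema}

\begin{proof}
Let $w=\lambda^{-n}e^{S_n\phi}\in C^\alpha(M)$. On a small convex ball $B$ about any point, $f^n$ has $D^n$ inverse branches $u_i$, and $L^ng=\sum_i(wg)\circ u_i$. The branch $u_i$ is Lipschitz with constant $\ell_i=\sup_B\|Du_i\|\le\vi^n$. By continuity, $\sum_i\ell_i^\alpha\sup_B(w\circ u_i)\le\theta$ if $B$ is small enough. For $x,x'\in B$ we then have
\begin{align*}
|L^ng(x)-L^ng(x')|
&\le\sum_i\big(w(u_ix)\,|g|_\alpha+|w|_\alpha\|g\|_0\big)\,\ell_i^\alpha\,d(x,x')^\alpha\\
&\le\big(\theta|g|_\alpha+D^n\vi^{n\alpha}|w|_\alpha\|g\|_0\big)\,d(x,x')^\alpha .
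\end{align*}
These balls cover $M$, so the estimate holds whenever $d(x,x')$ is less than a Lebesgue number $\rho$ of the cover. For the other pairs, the left side is at most $2\|L^n1\|_0\,\rho^{-\alpha}\|g\|_0\,d(x,x')^\alpha$.
\end{proof}

If $v\ge0$ is continuous and not identically zero, mixing applied to $\{v>0\}$ gives
\begin{equation}\label{positive}
L^nv>0\quad\text{everywhere, for all large }n .
\end{equation}

\begin{Lema}\label{cancel}
If $g\not\equiv0$ is continuous, $\int g\,d\nu=0$ and $Lg=zg$, then $|z|<1$.
\end{Lema}

\begin{proof}
By \eqref{positive}, $\int|g|\,d\nu=\int L^n|g|\,d\nu>0$. As $\int g\,d\nu=0$, the function $g/|g|$ is not constant on $\{g\ne0\}$. So this set contains nonempty open sets $U,U'$ with disjoint images under $g/|g|$. Choose $n$ with $f^n(U)=f^n(U')=M$. For every $x$, the sum defining $L^ng(x)$ has two nonzero terms with different arguments. Hence
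\[
|z|^n|g|=|L^ng|<L^n|g|\quad\text{everywhere}.
\]
Integrating, $|z|^n\int|g|\,d\nu<\int|g|\,d\nu$.
\end{proof}

Theorem~\ref{main} is contained in the following statement.

\begin{Teo}\label{criterion}
If \eqref{C} holds, then $\LL_\phi$ has a spectral gap on $C^\alpha(M)$. There are a strictly positive $h\in C^\alpha(M)$ with $Lh=h$ and $\int h\,d\nu=1$, and constants $K>0$ and $\tau\in(0,1)$, such that
\begin{equation}\label{convergence}
\Big\|L^ng-h\int g\,d\nu\Big\|_\alpha\le K\tau^n\|g\|_\alpha\qquad(g\in C^\alpha(M),\ n\ge0).
\end{equation}
\end{Teo}

\begin{proof}
Let $A$ be the restriction of $L$ to the closed invariant hyperplane
\[
E_0=\Big\{g\in C^\alpha(M,\mathbb C):\ \int g\,d\nu=0\Big\},
\]
and let $z\in\Spec(A)$ have maximal modulus. Suppose that $|z|\ge1$. The points $z_k=(1+1/k)z$ lie outside the spectrum, and $\|(z_k-A)^{-1}\|\ge|z_k-z|^{-1}\to\infty$. So there are $g_k\in E_0$ with
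\[
\|g_k\|_\alpha=1,\qquad\|Lg_k-zg_k\|_\alpha\to0 .
\]
Then also $\|L^Ng_k-z^Ng_k\|_\alpha\to0$. Lemma~\ref{holder}, with $\kappa_N<\theta<1$, gives
\[
|g_k|_\alpha\le|z^Ng_k|_\alpha\le\theta|g_k|_\alpha+C\|g_k\|_0+o(1).
\]
Since $|g_k|_\alpha=1-\|g_k\|_0$, this forces $\liminf\|g_k\|_0>0$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to some $g\not\equiv0$, with $\int g\,d\nu=0$ and $Lg=zg$. This contradicts Lemma~\ref{cancel}. Hence $A$ has spectral radius less than $1$.

As $L1-1\in E_0$, we can now define
\[
h=1+(I-A)^{-1}(L1-1).
\]
Then $Lh=h$ and $\int h\,d\nu=1$. In the splitting $C^\alpha(M,\mathbb C)=\mathbb Ch\oplus E_0$ we have $L=1\oplus A$. This is the spectral gap, and \eqref{convergence} follows from the spectral radius formula for $A$. Finally $h=\lim L^n1\ge0$, so $h=L^nh>0$ by \eqref{positive}.
\end{proof}

By \eqref{convergence}, $h$ and $\nu$ are uniquely determined. They are the $h_\phi$ and $\nu_\phi$ of Theorem~\ref{formalism}.

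\begin{remark}\label{printed}
As printed, condition $(**)$ of \cite{ARS} forces $\vi<1$, that is, uniform expansion. For if $\vi\ge1$, then $[\vi^N+1]\ge2$, while the fraction in \eqref{S} exceeds $1-D^{-N}\ge\frac12$. The relaxed condition of \cite[Remark 4.2]{ARS} does allow $\vi\ge1$. We have worked with \eqref{S} in order to cover both.
\end{remark}

\section{Statistical behavior of the equilibrium state}\label{stat}

Here we prove Theorems~\ref{decay}, \ref{clt} and~\ref{formalism} by standard arguments. We use only that $\phi\in C^\alpha(M)$ is hyperbolic and satisfies \eqref{C}. Let $\mu=h\nu$ and
\[
Tg(x)=\frac{L(hg)(x)}{h(x)}=\sum_{f(y)=x}p(y)g(y),\qquad p=\frac{e^\phi\,h}{\lambda\,h\circ f}.
\]
For bounded Borel functions we have $T1=1$, $T((\varphi\circ f)g)=\varphi\,Tg$ and $\int Tg\,d\mu=\int g\,d\mu$. So $\mu$ is invariant, and
\begin{equation}\label{duality}
\int(\varphi\circ f^n)\,g\,d\mu=\int\varphi\,T^ng\,d\mu .
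\end{equation}
This identity extends to $\varphi\in L^1(\mu)$. It shows that $\mathbb E_\mu(g\mid f^{-1}\mathcal B)=(Tg)\circ f$, where $\mathcal B$ is the Borel $\sigma$-algebra. By \eqref{convergence}, with a new constant $K$,
\begin{equation}\label{Tn}
\Big\|T^n\psi-\int\psi\,d\mu\Big\|_0\le K\tau^n\|\psi\|_\alpha .
\end{equation}
Together, \eqref{duality} and \eqref{Tn} give the estimate of Theorem~\ref{decay} for $\mu$. In particular $\mu$ is mixing, and so ergodic.

Both remaining proofs use Gordin's decomposition \cite{Gordin}. Given $\psi\in C^\alpha(M)$ with $\int\psi\,d\mu=0$, set
\begin{equation}\label{gordin}
u=\sum_{n\ge1}T^n\psi,\qquad\xi=\psi+u-u\circ f .
\end{equation}
These functions are continuous by \eqref{Tn}, and $T\xi=T\psi+Tu-u=0$.

\begin{proof}[Proof of Theorems~\ref{decay} and~\ref{formalism}]
It remains to show that $\mu$ is the only equilibrium state. Let $\mathcal Q$ be a finite Borel partition into sets on which $f$ is injective. For $Q\in\mathcal Q$ and almost every $x\in Q$ we have $\mu(Q\mid f^{-1}\mathcal B)(x)=T1_Q(fx)=p(x)$. Therefore
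\begin{align*}
h_\mu(f)&\ge H_\mu\Big(\mathcal Q\Bigm|\bigvee_{j\ge1}f^{-j}\mathcal Q\Big)\ge H_\mu(\mathcal Q\mid f^{-1}\mathcal B)\\
&=-\int\log p\,d\mu=\log\lambda-\int\phi\,d\mu .
\end{align*}
Since $\log\lambda=P(\phi)$ by Lemma~\ref{pressure}, $\mu$ is an equilibrium state.

Let $\eta$ be any equilibrium state, and take $\psi$ and $\xi$ as in \eqref{gordin}. Since $T\xi=0$, there is $C>0$ such that, for $|t|\le1$,
\[
\LL_{\phi+t\xi}\,h=\lambda h\,T(e^{t\xi})\le\lambda(1+Ct^2)\,h .
\]
Hence $\lambda_{\phi+t\xi}\le\lambda(1+Ct^2)$. For small $|t|$ the potential $\phi+t\xi$ is hyperbolic, so Lemma~\ref{pressure} gives
\[
P(\phi)+t\int\psi\,d\eta=h_\eta(f)+\int(\phi+t\xi)\,d\eta\le P(\phi+t\xi)\le P(\phi)+Ct^2 .
\]
Thus $\int\psi\,d\eta=0$ for all $\psi\in C^\alpha(M)$ with $\int\psi\,d\mu=0$, which means that $\eta=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
We use the central limit theorem for stationary martingale differences \cite{Billingsley}, in its time-reversed form: if $\mu$ is ergodic, $\xi\in L^2(\mu)$ and $\mathbb E_\mu(\xi\mid f^{-1}\mathcal B)=0$, then $n^{-1/2}S_n\xi$ converges in law to the centred Gaussian of variance $\int\xi^2\,d\mu$. This applies to \eqref{gordin}. As $S_n\psi-S_n\xi=u\circ f^n-u$ is uniformly bounded, $n^{-1/2}S_n\psi$ has the same limit.

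By \eqref{duality}, $\xi$ is orthogonal to $u\circ f$. Since $\xi+u\circ f=\psi+u$, we get
\[
\int\xi^2\,d\mu=\int(\psi+u)^2\,d\mu-\int u^2\,d\mu=\int\psi^2\,d\mu+2\int\psi u\,d\mu=\tilde\sigma^2 .
\]
If $\tilde\sigma=0$, then $\xi=0$ and $\psi=u\circ f-u$ in $L^2(\mu)$. Conversely, if $\psi$ is an $L^2$ coboundary, then $n^{-1/2}S_n\psi\to0$ in $L^2(\mu)$, so $\tilde\sigma=0$.
\end{proof}

\section{Analyticity with respect to the potential}\label{anal}

As in \cite{ARS}, all the quantities are read off from the leading eigenprojection.

\begin{proof}[Proof of Theorem~\ref{analytic}]
Hyperbolicity and \eqref{S} are open conditions, so $\mathcal P$ is open. Since $C^\alpha(M)$ is a Banach algebra, the expansion
\[
\LL_{\phi+\psi}\,g=\sum_{k\ge0}\frac1{k!}\,\LL_\phi(\psi^kg)
\]
shows that $\phi\mapsto\LL_\phi$ is analytic. By Theorem~\ref{criterion} and Subsection~\ref{kato}, the eigenvalue $\lambda_\phi$ and the projection $\Pi_\phi g=h_\phi\int g\,d\nu_\phi$ are analytic on $\mathcal P$. Fix $x_0\in M$. The theorem follows from the formulas $P(\phi)=\log\lambda_\phi$ and
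\[
h_\phi=\Pi_\phi1,\qquad
\int g\,d\nu_\phi=\frac{\Pi_\phi g(x_0)}{h_\phi(x_0)},\qquad
\int g\,d\mu_\phi=\int gh_\phi\,d\nu_\phi .\qedhere
\]
\end{proof}

\section{Application: arbitrary hyperbolic potentials}\label{appl}

Hyperbolicity alone implies \eqref{C} for small exponents. For positively expansive maps and smooth potentials, a comparable result was obtained by Bomfim and Carneiro \cite{BC2}.

\begin{Cor}\label{all}
Let $\phi\in C^\alpha(M)$ be hyperbolic, and let $\beta\in(0,\alpha]$ satisfy
\[
\beta\log\vi<P(\phi)-P(\phi,\Sigma^c).
\]
Then $\LL_\phi$ has a spectral gap on $C^\beta(M)$. Consequently Theorems~\ref{decay}, \ref{clt} and~\ref{formalism} hold for every hyperbolic $\phi\in C^\alpha(M)$, with $h_\phi\in C^\beta(M)$.
\end{Cor}

\begin{proof}
By Lemma~\ref{pressure} and \eqref{facts},
\begin{align*}
\log\lambda_{\phi+\beta\chi}\le P(\phi+\beta\chi)
&\le\max\big\{\log\lambda_\phi+\tfrac\beta2\log\sigma,\ P(\phi,\Sigma^c)+\beta\log\vi\big\}\\
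&<\log\lambda_\phi .
\end{align*}
For the exponent $\beta$, the chain rule gives $\kappa_n\le\lambda_\phi^{-n}\|\LL^n_{\phi+\beta\chi}1\|_0$, which tends to $0$. So Theorem~\ref{criterion} and Section~\ref{stat} apply on $C^\beta(M)$, and $C^\alpha(M)$ embeds continuously in this space.
\end{proof}

\section{Examples}\label{examples}

We check \eqref{C} directly in two familiar cases.

\begin{Ex}
Suppose that $\vi<1$. For every $\phi\in C^\alpha(M)$ we have $\kappa_n\le\vi^{n\alpha}\|L^n1\|_0\to0$, by \eqref{radius}. So Section~\ref{gap} also proves the classical Ruelle--Perron--Frobenius theorem, with its spectral gap, for expanding maps. By Remark~\ref{printed}, this already covers condition $(**)$ as printed, without any use of \eqref{data}.
\end{Ex}

\begin{Ex}
Let $f(x)=2x-\frac1{2\pi}\sin2\pi x$ on $\mathbb R/\mathbb Z$. Then $f'>1$ except at the neutral fixed point $0$, so $\vi=1$. The successive images of an arc grow by a definite amount until they cover the circle, so $f$ is strongly topologically mixing. Every point has a preimage other than $0$, and hence
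\[
c=\max_x\ \frac12\sum_{f(y)=x}f'(y)^{-\alpha}<1 .
\]
By \eqref{radius}, $\kappa_1\le c\,e^{\Var\phi}$. Thus $\LL_\phi$ has a spectral gap on $C^\alpha$ for every $\phi\in C^\alpha$ with $\Var\phi<-\log c$, however large its H\"older constant.
\end{Ex}

\end{document}
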